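\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Zeros and asymptotics of jointly orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Stieltjes, Szeg\H{o} and Rakhmanov to jointly orthogonal polynomials with general weights on several intervals. The asymptotic formulas are explicit and contain no theta functions. The method also gives Rakhmanov's theorem for Angelesco systems.
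\end{abstract}
\maketitle

\section{Introduction}
Let $w$ be an integrable, almost everywhere positive function on a bounded interval, and let $E_0,E_1,\dots$ be its monic orthogonal polynomials. Their analytic theory rests on three theorems. The zeros of $E_n$ lie in the interval, and their limit distribution is the equilibrium measure. The ratio $E_{n+1}/E_n$ has a limit which does not depend on $w$ (Rakhmanov \cite{R}). If $\log w$ is integrable against the equilibrium measure, then $E_n$ itself obeys an explicit asymptotic formula (Szeg\H{o} \cite{Sz}). For one inner product supported on several intervals the picture is less simple: zeros wander through the gaps, the ratio has in general no limit, and the asymptotics depends on a Jacobi inversion problem (Widom \cite{W}).

Felder and Willwacher \cite{FW} gave each interval its own inner product. They obtained a canonical family of polynomials, which includes those of Lam\'e and Heine--Stieltjes. We show that all three theorems hold for this family, in the simple form which they have on one interval.

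Let $I_j=(a_j,b_j)$, $j=1,\dots,k$, be bounded intervals with $b_j\le a_{j+1}$, and let $I$ be their union. A \emph{weight} is an integrable, almost everywhere positive function $w$ on $I$. It defines inner products
\[
\skp fg_j=\int_{I_j}f(x)g(x)w(x)\,dx .
\]
We write $V_n$ for the real polynomials of degree at most $n$.

\begin{defi}
A monic polynomial $E$ of degree $n$ is jointly orthogonal if there is a non-zero vector $\lambda\in\R^k$, its eigenvalue, such that
\begin{equation}\label{e:jo}
\sum_{j=1}^k\lambda_j\skp pE_j=0\qquad\text{for all }p\in V_{n+k-2}.
\end{equation}
\end{defi}

By \cite[Theorem 1.2 and Section 5]{FW} there are exactly $\binom{n+k-1}{k-1}$ such polynomials, and each determines its eigenvalue up to a factor. For $k\ge2$ they form the jointly orthogonal system of degree $n$ in the sense of \cite{FW}. Our first result labels them by their zeros. For $\bn\in\mathbb Z_{\ge0}^k$ we always put $n=n_1+\dots+n_k$.

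\begin{thm}\label{t:zeros}
For every $\bn$ there is exactly one jointly orthogonal polynomial $E_\bn$ of degree $n$ with $n_j$ zeros in $I_j$ for each $j$. Its zeros are simple. Its eigenvalue $\lambda_\bn$ can be normalized by $\sum_j\lambda_{\bn,j}\skp{x^{n+k-1}}{E_\bn}_j=1$, and then $(-1)^{k-j}\lambda_{\bn,j}>0$.
\end{thm}

To describe large degrees we need some potential theory. A measure $\sigma$ has potential $U^\sigma(z)=-\int\log|z-x|\,d\sigma(x)$ and energy $\int U^\sigma d\sigma$. For $\theta\in[0,\infty)^k$ let $\rho^\theta=\sum_j\rho^\theta_j$ be the measure of least energy such that $\rho_j^\theta$ is a positive measure of mass $\theta_j$ on $\bar I_j$. If $\theta_j>0$, the support of $\rho^\theta_j$ is an interval on which $U^{\rho^\theta}$ equals a constant $F^\theta_j$, see section \ref{s:dist}.

From now on $\bn$ runs through a sequence with $n\to\infty$ and $\bn/n\to\theta$. We write $\rho,F_j$ for $\rho^\theta,F_j^\theta$, and $\Sigma_j=[\alpha_j,\beta_j]$ for the support of $\rho_j$.

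\begin{thm}\label{t:dist}
For every weight, the counting measure of the zeros of $E_\bn$, divided by $n$, tends weakly to $\rho$. If $\theta_j>0$, then $\frac1n\log|\lambda_{\bn,j}|\to2F_j$.
\end{thm}

We call $\theta$ \emph{regular} if all $\theta_j$ are positive and the $\Sigma_j$ are pairwise disjoint. Almost every $\theta$ is regular (Remark \ref{r:reg}). The interval $\Sigma_j$ may be smaller than $\bar I_j$, since its zeros are repelled by the others. An endpoint of $\Sigma_j$ at which the density of $\rho$ vanishes is called a \emph{soft edge}.

For regular $\theta$ put $\Sigma=\bigcup\Sigma_j$, $R_j(z)=(z-\alpha_j)(z-\beta_j)$ and $R=\prod R_j$, with $\sqrt{R_j}\sim z$ and $\sqrt R\sim z^k$ at infinity. Let $\Omega$ be the signed measure on $\Sigma$ with density $(-1)^{k-j}/(\pi\sqrt{|R|})$ on $\Sigma_j$. For $v\in L^1(|\Omega|)$ define constants $\gamma_j(v)$ and a function $D_v$ by
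\begin{gather}
\sum_j\int_{\Sigma_j}x^r\,(v+\gamma_j(v))\,d\Omega=0,\qquad r=0,\dots,k-1,\label{e:gamma}\\
D_v(z)=\frac{\sqrt{R(z)}}2\sum_j\int_{\Sigma_j}\frac{v(x)+\gamma_j(v)}{z-x}\,d\Omega(x).\label{e:D}
\end{gather}
The linear system \eqref{e:gamma} is invertible by Vandermonde's formula. The function $D_v$ is holomorphic off $\Sigma$, vanishes at infinity, and has boundary values $2\re D_v=v+\gamma_j(v)$ on $\Sigma_j$. Finally let $g^\bn(z)=\int\log(z-x)\,d\rho^\bn(x)$. We consider two conditions on $w$.

\vskip .3cm
{\bf Szeg\H{o} Condition:} $\int_\Sigma\log w\,d|\Omega|>-\infty$.

\vskip .3cm
{\bf Edge Condition:} Every soft edge of $\Sigma_j$ has a neighbourhood in $\bar I_j$ on which $\log w\in L^p$ for some $p>2$.
\vskip .3cm

We can now state the main theorem.

\begin{thm}\label{t:szego}
Let $\theta$ be regular, let $w$ satisfy both conditions, and put $v=\log(w\sqrt{|R|})$. Then, locally uniformly in $\C\setminus\Sigma$,
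\[
E_\bn(z)\sim\exp\big(g^\bn(z)-D_v(z)\big),\qquad
|\lambda_{\bn,j}|\sim\frac1{2\pi}\exp\big(2F^\bn_j+\gamma_j(v)\big).
\]
Conversely, let $w$ be any weight for which $E_\bn e^{-g^\bn}$ converges locally uniformly in $\C\setminus\Sigma$ to a function without zeros and all $\lambda_{\bn,j}e^{-2F_j^\bn}$ stay bounded. Then the Szeg\H{o} Condition holds.
\end{thm}

The ratio of neighbouring polynomials converges with no condition on the weight. Let $\be_l$ be the $l$-th unit vector and $\varphi_l(z)=\frac12\big(z-\frac{\alpha_l+\beta_l}2+\sqrt{R_l(z)}\big)$.

\begin{thm}\label{t:ratio}
Let $\theta$ be regular and $f=2\log|\varphi_l|$. For every weight, locally uniformly in $\C\setminus\Sigma$,
\[
\frac{E_{\bn+\be_l}(z)}{E_\bn(z)}\to\varphi_l(z)\,e^{-D_f(z)},\qquad
\frac{\lambda_{\bn+\be_l,j}}{\lambda_{\bn,j}}\to e^{\gamma_j(f)} .
\]
\end{thm}

For $k=1$ these are the classical theorems. For Heine--Stieltjes polynomials, Theorem \ref{t:zeros} is due to Stieltjes \cite{St}, and the limit distribution of zeros to Mart\'inez-Finkelshtein and Saff \cite{MS}. Relations of the form \eqref{e:jo} for semiclassical weights on complex contours are studied in \cite{BCG}. These works use a differential equation. To our knowledge the theorems above are the first of their kind for general weights.

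We shall write $E_\bn$ as a product of ordinary orthogonal polynomials, each for a weight created by the others. Systems of this type are familiar from Hermite--Pad\'e approximation \cite{GR,A}. Szeg\H{o}'s theorem for such varying weights is due to Totik \cite{T}, and was extended to soft edges in \cite{ADY}; our Proposition \ref{p:szego} is a variant of these results. Rakhmanov's theorem was extended to varying weights by L\'opez Lagomasino \cite{L}, in a setting where the zeros fill the whole interval. We need it in the presence of soft edges. This is Proposition \ref{p:rakh}, which appears to be new. It also yields ratio asymptotics for Angelesco systems with almost everywhere positive weights (Theorem \ref{t:ang}). We know this from the literature only under Szeg\H{o} type conditions \cite{A,ADY}, in contrast to the case of Nikishin systems \cite{ALR}.

\begin{rem}
We do not treat unbounded intervals, and for non-regular $\theta$ we obtain only Theorem \ref{t:dist}. The Edge Condition is not claimed to be necessary.
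\end{rem}

\subsection*{Structure of the paper}
Section \ref{s:ex} illustrates the results. In section \ref{s:prod} we factor $E_\bn$, prove Theorem \ref{t:zeros}, and compute the derivative of $E_\bn$ with respect to the weight. Section \ref{s:one} deals with varying weights on one interval. In section \ref{s:asym} these ingredients are combined to prove Theorems \ref{t:dist}, \ref{t:szego} and \ref{t:ratio}. The appendices contain a discretization lemma and the application to Angelesco systems.

\section{Examples}\label{s:ex}

\subsection{Two inner products}
For $k=2$ the $E_\bn$ of degree $n$ form a basis of $V_n$ orthogonal for both inner products. The numbers
\[
\Lambda_\bn=\skp{E_\bn}{E_\bn}_1/\skp{E_\bn}{E_\bn}_2=|\lambda_{\bn,2}/\lambda_{\bn,1}|
\]
are the eigenvalues of a pencil of two Hankel matrices. They measure how well a polynomial can be concentrated on $I_1$, as in Slepian's problem \cite{Sl}. Theorem \ref{t:szego} determines these exponentially large or small numbers with relative error tending to zero:
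\[
\log\Lambda_\bn=2F_2^\bn-2F_1^\bn-\frac1{\Omega(\Sigma_2)}\int_\Sigma\log\big(w\sqrt{|R|}\big)\,d\Omega+o(1).
\]
As a check, take $I_2=-I_1=(a,1)$ with $a>0$, an even weight, and $\bn=(m,m)$. Then $E_\bn(x)=P_m(x^2)$, where $P_m$ is the monic orthogonal polynomial for $w(\sqrt y)$ on $(a^2,1)$, and $\lambda_{\bn,2}=\|P_m\|^{-2}$. Theorem \ref{t:szego} becomes Szeg\H{o}'s formula for $P_m$ and its norm.

\subsection{Heine--Stieltjes polynomials}
Let $I_j=(e_{j-1},e_j)$ and $w=\prod_{i=0}^k|x-e_i|^{s_i-1}$ with $s_i>0$. The $E_\bn$ are the Heine--Stieltjes polynomials \cite[Section 3]{FW}, and both conditions hold for every regular $\theta$. Since the intervals are adjacent and the $\Sigma_j$ are disjoint, there is a soft edge in every gap of $\Sigma$. Soft edges are therefore unavoidable even for Lam\'e polynomials.

\section{Jointly orthogonal polynomials as products}\label{s:prod}
We write $\hat\sigma(z)=\int(z-x)^{-1}d\sigma(x)$ for the Cauchy transform of a measure or an integrable function. Since $(p(z)-p(x))/(z-x)$ is a polynomial in $x$,
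\begin{equation}\label{e:pull}
p\,\hat\sigma=\widehat{p\sigma}\qquad\text{if $p\in V_d$ and $\sigma$ annihilates $V_{d-1}$.}
\end{equation}
A vector $\lambda\in\R^k$ is regarded as the function equal to $\lambda_j$ on $I_j$.

\subsection{Gluing}
Let $W_j$ be a weight on $I_j$ and $q_j$ its monic orthogonal polynomial of degree $n_j$. Put
\begin{equation}\label{e:data}
m_j=\int_{I_j}q_j^2W_j\,dx,\qquad \nu_j=m_j^{-1}q_j^2W_j\,dx,\qquad G_j=\hat\nu_j .
\end{equation}
As $\nu_j$ is a probability measure on $\bar I_j$, we have
\begin{equation}\label{e:Gbound}
\operatorname{dist}(x,I_j)\le|G_j(x)|^{-1}\le b_k-a_1\qquad(x\in I\setminus I_j).
\end{equation}

\begin{lemma}\label{l:glue}
Suppose that $w$ is a weight such that
\begin{equation}\label{e:fix}
W_j=w\prod_{i\ne j}\frac{q_i^2}{|G_i|}\quad\text{on }I_j,\qquad j=1,\dots,k .
\end{equation}
Then $E=\prod q_j$ is jointly orthogonal for $w$, with normalized eigenvalue $\lambda_j=(-1)^{k-j}/m_j$. The signed measure $\nu=E^2\lambda w\,dx$ has Cauchy transform $G=\prod G_j$.
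\end{lemma}

\begin{proof}
Let $\sigma_j=m_j^{-1}q_jW_j\,dx$. By orthogonality and \eqref{e:pull}, $\hat\sigma_j=G_j/q_j\sim z^{-n_j-1}$ at infinity. Integrate the identity
\[
\prod_j\frac1{z-x_j}=\sum_j\frac1{z-x_j}\prod_{i\ne j}\frac1{x_j-x_i}
\]
against $\sigma_1\otimes\dots\otimes\sigma_k$. Each term converges absolutely, even for adjacent intervals. Indeed, $q_i$ does not vanish at the ends of $I_i$, so $\int|x-y|^{-1}d|\sigma_i|(y)\le C|G_i(x)|$ for $x\in I_j$, and $W_j\prod_{i\ne j}|G_i|$ is integrable by \eqref{e:fix}.

On $I_j$ the function $G_i$ is negative exactly when $i>j$. Hence $\sigma_j\prod_{i\ne j}\hat\sigma_i=E\lambda w\,dx$ there, and we obtain
\[
\widehat{E\lambda w}=\prod_j\hat\sigma_j=G/E\sim z^{-n-k}.
\]
This is \eqref{e:jo} together with the normalization. Finally $\hat\nu=G$ by \eqref{e:pull}.
\end{proof}

\subsection{Fixed points, and the proof of Theorem \ref{t:zeros}}
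Fix $w$ and $\bn$. Let $X$ be the set of data consisting, for each $j$, of $n_j$ points of $\bar I_j$ in non-decreasing order and a probability measure $\nu_j$ on $\bar I_j$. With the weak topology on measures, $X$ is compact, convex and metrizable.

Given a point of $X$, let $q_j$ be the monic polynomial with the chosen zeros, let $G_j=\hat\nu_j$, and define $W_j$ by \eqref{e:fix}. By \eqref{e:Gbound} and dominated convergence, $W_j$ is a weight which depends continuously in $L^1$ on the point. The zeros of its $n_j$-th orthogonal polynomial and the measure in \eqref{e:data} define a new point of $X$. This map $X\to X$ is continuous, so it has a fixed point by the Schauder--Tychonoff theorem.

Lemma \ref{l:glue} now gives a jointly orthogonal polynomial with $n_j$ simple zeros in $I_j$, and with the stated signs of $\lambda_j$. There are $\binom{n+k-1}{k-1}$ vectors $\bn$ with sum $n$, and they give distinct polynomials. By the count of \cite{FW} there are no others. \hfill\qed

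\medskip
In particular every $E_\bn$ comes with data $q_j,W_j,m_j,\nu_j,G_j,\nu,G$ as in Lemma \ref{l:glue}. We use this notation below.

\subsection{Variation of the weight}
\begin{lemma}\label{l:var}
Let $w_t$ be a smooth family of weights with $\dot w_t=f_tw_t$, where $f_t$ is bounded locally uniformly in $t$. Then $E=E_\bn$ and $\lambda=\lambda_\bn$ are differentiable in $t$. With $\phi=f_t+\dot\lambda/\lambda$ we have
\begin{gather}
\int x^r\phi\,d\nu=0\quad(0\le r<k),\qquad\quad
\frac d{dt}\log\frac G{E^2}=\frac{\widehat{\phi\nu}}G\quad\text{off }\bar I,\label{e:var}\\
|\dot E/E|\le C_K\Big(\int\phi^2\,d|\nu|\Big)^{1/2}\quad\text{on compact sets }K\subset\C\setminus[a_1,b_k].\label{e:varbound}
\end{gather}
The constant $C_K$ depends only on $K$ and the intervals.
\end{lemma}

\begin{proof}
Assume differentiability first. Then $\deg\dot E<n$, and \eqref{e:jo} with the normalization gives
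\begin{equation}\label{e:lin}
\int p\,(\dot E+\phi E)\,\lambda w_t\,dx=0\qquad(p\in V_{n+k-1}).
\end{equation}
For $p=x^rE$ the term with $\dot E$ vanishes by \eqref{e:jo}. This proves the first formula of \eqref{e:var}. Let $Q=\widehat{E\lambda w_t}=G/E$. By \eqref{e:pull}, $E\dot Q$ is the transform of $E(\dot E+\phi E)\lambda w_t$, and $\dot EQ$ is that of $\dot EE\lambda w_t$. Thus $E\dot Q-\dot EQ=\widehat{\phi\nu}$, which is the second formula.

Let $Y=\prod_{j<k}(x-b_j)$, so that $Y\lambda>0$ on $I$, and put $\|u\|^2=\int u^2Y\lambda w_t\,dx$. Then $\|E\|=1$. Taking $p=Y\dot E$ in \eqref{e:lin} gives $\|\dot E\|\le\|\phi E\|$. By \eqref{e:pull},
\[
\frac{\dot E}E=\frac{Y\dot EQ}{YG}=\frac{(Y\dot EE\lambda w_t)^{\wedge}}{\widehat{Y\nu}} .
\]
The denominator is the transform of a probability measure on $[a_1,b_k]$, hence bounded away from zero on $K$. The Cauchy--Schwarz inequality gives \eqref{e:varbound}.

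It remains to justify the differentiation. We have $n+k$ equations for the $n+k$ unknowns $(E,\lambda)$, and their linearization is \eqref{e:lin} with $f_t=0$. For a solution of it, the first formula of \eqref{e:var} and Vandermonde's formula give $\dot\lambda=0$. Then $\|\dot E\|=0$. So the implicit function theorem applies. The branch which it produces keeps $n_j$ zeros in $I_j$, and is therefore $E_\bn$.
\end{proof}

\section{Varying weights on one interval}\label{s:one}

\subsection{Equilibrium measures}
For an interval $S=[\alpha,\beta]$ let $\omega_S$ be the arcsine probability measure. Its potential equals $-\log(|S|/4)$ on $S$ and is smaller elsewhere. We shall use the following fact:
\begin{itemize}
\item[(U)] A signed measure on $S$ whose potential is almost everywhere constant on $S$ is a multiple of $\omega_S$.
\end{itemize}
To see this for $S=[-1,1]$, integrate the potential against $T_l\,\omega_S$, where $T_l$ is the Chebyshev polynomial of degree $l\ge1$, and use $U^{T_l\omega_S}=T_l/l$ on $S$.

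Let $J=[a,b]$, let $\tau$ be a compactly supported positive measure on $\R\setminus(a,b)$, and let $t>0$. The \emph{equilibrium measure of mass $t$ in the field of $\tau$} is the positive measure $\eta$ of mass $t$ on $J$ which minimizes $\int(U^\eta+2U^\tau)\,d\eta$.

\begin{lemma}\label{l:eq}
The support of $\eta$ is an interval $S=[\alpha,\beta]$, and $\eta=u\,\omega_S$ with
\begin{equation}\label{e:u}
u(x)=t+\tau(\R)-\int\frac{|(y-\alpha)(y-\beta)|^{1/2}}{|y-x|}\,d\tau(y).
\end{equation}
The function $u$ is concave and positive inside $S$, and vanishes at any endpoint of $S$ lying in $(a,b)$. There is a constant $F$ with $U^{\eta+\tau}=F$ on $S$ and $U^{\eta+\tau}>F$ on $J\setminus S$.
\end{lemma}

\begin{proof}
By \cite[Theorems I.1.3 and I.3.3]{ST} the minimizer exists and is unique. It is characterized by the existence of $F$ with $U^{\eta+\tau}\le F$ on its support and $U^{\eta+\tau}\ge F$ quasi-everywhere on $J$. Off the support, $U^{\eta+\tau}$ is strictly convex in $(a,b)$. So the support has no gaps, and the inequality is strict on $J\setminus S$.

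The integrand in \eqref{e:u}, multiplied by $\omega_S$, is the balayage of $\delta_y$ onto $S$. It has the same potential on $S$ as $\delta_y$, up to a constant. Hence \eqref{e:u} follows from (U). In particular $U^\eta$ is continuous. Concavity of $u$ is clear from \eqref{e:u}, and implies positivity inside $S$. If $\beta<b$ and $u(\beta)>0$, the right derivative of $U^{\eta+\tau}$ at $\beta$ would be $-\infty$, which is impossible. The same argument applies to $\alpha$.
\end{proof}

\subsection{Distribution of zeros}
Let $\tau_n$ be positive measures on a fixed bounded subset of $\R\setminus(a,b)$ with $\tau_n/n\to\tau$ weakly. Let $N=N(n)$ be integers with $N/n\to t>0$. Given a weight $w$ on $(a,b)$ and positive functions $h_n$, consider
\begin{equation}\label{e:W}
W_n=e^{-2U^{\tau_n}}h_nw .
\end{equation}
In this section $q_N$, $m_N$, $\nu_N$ denote the monic orthogonal polynomial of degree $N$ for $W_n$, its squared norm, and the measure $m_N^{-1}q_N^2W_n\,dx$. The objects $\eta,S,u,F$ are those of Lemma \ref{l:eq}.

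We use the principle of descent \cite[Theorem I.6.8]{ST}: if positive measures on a fixed compact set converge weakly, $\sigma_n\to\sigma$, then $\liminf\min_KU^{\sigma_n}\ge\min_KU^\sigma$ for compact $K$.

\begin{lemma}\label{l:root}
Suppose that the $h_n$ are uniformly bounded, and uniformly bounded away from zero on compact subsets of $(a,b)$. Then the counting measure of the zeros of $q_N$, divided by $n$, tends to $\eta$, and $\frac1n\log m_N\to-2F$.
\end{lemma}

\begin{proof}
Compare $q_N$ with monic polynomials of degree $N$ whose zeros lie in $J$ and have limit distribution $\eta$. The principle of descent gives $\limsup\frac1n\log m_N\le-2F$.

Pass to a subsequence along which the zeros of $q_N$ have a limit distribution $\sigma$. Then $\frac1n(\log|q_N|-U^{\tau_n})\to-U^{\sigma+\tau}$ in $L^1(J)$. Since $w>0$ almost everywhere, its integral over sets of measure at least $c>0$ is bounded below. It follows that
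\[
\liminf\tfrac1n\log m_N\ge-2\operatorname*{ess\,inf}_JU^{\sigma+\tau}.
\]
Hence $U^\sigma\ge U^\eta$ almost everywhere on $S$. Integration against $\omega_S$ gives $\int U^{\omega_S}d\sigma\ge t\max U^{\omega_S}$. Therefore $\sigma$ is carried by $S$, and $U^\sigma=U^\eta$ almost everywhere on $S$. By (U), $\sigma=\eta$, and the two bounds for $m_N$ agree.
\end{proof}

\subsection{Trial polynomials}
For the rest of section \ref{s:one} we add a hypothesis.

\vskip .3cm
{\bf Separation Assumption:} The $\tau_n$ are carried by a fixed compact set disjoint from $J$, and $h_n$ tends uniformly to a positive continuous function $h$ on $J$.
\vskip .3cm

Let $\eta_n=u_n\omega_{S_n}$ be the equilibrium measure of mass $N$ in the field of $\tau_n$, with support $S_n=[\alpha_n,\beta_n]$ and constant $F_n$. The energies of $\eta_n/n$ are bounded, so $|S_n|$ is bounded below. Along a subsequence on which $S_n$ converges, \eqref{e:u} gives a limit measure with the properties that characterize $\eta$. Therefore
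\begin{equation}\label{e:cont}
S_n\to S,\qquad u_n/n\to u,\qquad U^{\eta_n}/n\to U^\eta,\qquad F_n/n\to F,
\end{equation}
the functions converging uniformly on $J$ and on compact subsets of $\C$ respectively. By Lemma \ref{l:eq}, an endpoint of $S$ at which $u>0$ is an endpoint of $S_n$ for large $n$.

\begin{lemma}\label{l:trial}
Let $|s|<\frac12$, and let $\xi$ be a smooth real function with compact support inside $S$ and integer integral $M$. Put
\[
\vartheta_n(x)=s+(\eta_n+\xi)((-\infty,x]),\qquad
A(x)=1_S(x)\,|x-\alpha|^{2+s}|x-\beta|^{2-s}e^{-U^\xi(x)} .
\]
For large $n$ there are monic polynomials $P_n$ of degree $N+M+4$ such that
\[
|P_n|\,e^{F_n-U^{\tau_n}}-2A\,|\cos\pi\vartheta_n|
\]
is uniformly bounded on $J$ and tends to zero almost everywhere.
\end{lemma}

The proof is in Appendix \ref{s:disc}. On compact subsets of $(\alpha,\beta)$ we have $\vartheta_n'\ge cn$ and $\vartheta_n''=O(n)$. So any bounded periodic function of mean zero, composed with $\vartheta_n$, tends weakly to zero on $S$.

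\subsection{Ratio asymptotics}
\begin{prop}\label{p:rakh}
We have $\nu_N\to\omega_S$ weakly and $m_{N+1}/m_N\to(|S|/4)^2$. Locally uniformly off $J$,
\[
\frac{q_{N+1}(z)}{q_N(z)}\to\frac12\Big(z-\frac{\alpha+\beta}2+\sqrt{(z-\alpha)(z-\beta)}\Big).
\]
\end{prop}

The proof adapts the classical approach through Bernstein--Szeg\H{o} measures and Tur\'an determinants, cf.\ \cite{R,MNT}.

\begin{proof}
We may assume $S=[-2,2]$. Let $p_i$ be the orthonormal polynomials for $W_n$, and let $\kappa_N=(m_N/m_{N-1})^{1/2}=\int xp_Np_{N-1}W_n\,dx$. Pass to a subsequence along which $\kappa_N\to\kappa$ and
\[
p_N^2W_n\,dx\to M_{11},\qquad p_Np_{N-1}W_n\,dx\to M_{12},\qquad p_{N-1}^2W_n\,dx\to M_{22}
\]
weakly. These measures are carried by $S$, by Lemmas \ref{l:eq} and \ref{l:root} and the principle of descent.

Fix $\zeta$ with $\im\zeta>0$. For real $y$, the Gauss type quadrature at the zeros of $p_N-yp_{N-1}$ is exact on $V_{2N-2}$. Its weights are the reciprocals of $\kappa_N(p_N'p_{N-1}-p_Np_{N-1}')$. Averaging over $y$ with the Poisson kernel of $\zeta$ gives the known identity
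\[
\int_\R\frac{\Pi(x)\,\im\zeta\;dx}{\pi\kappa_N|p_N-\zeta p_{N-1}|^2}=\int_J\Pi W_n\,dx\qquad(\Pi\in V_{2N-2},\ \Pi\ge0).
\]
Put $X_n=\pi\kappa_N|p_N-\zeta p_{N-1}|^2W_n/\im\zeta$. For a closed interval $K\subset S$, the Cauchy--Schwarz inequality and this identity give
\begin{equation}\label{e:CS}
\Big(\int_K\sqrt{\Pi W_n}\,dx\Big)^2\le\int_KX_n\,dx\cdot\int_J\Pi W_n\,dx .
\end{equation}

We choose $\Pi$ so that $\sqrt{\Pi W_n}$ is close to $1_K$. Let $A_\pm$ be the functions of Lemma \ref{l:trial} for $\xi=0$, $s=\pm\frac14$. As $w>0$ almost everywhere, there are polynomials $B_\pm$ with $2B_\pm A_\pm\sqrt{hw}$ within $\varepsilon$ of $1_K$ in $L^2(J)$. Fix $d\ge5+\max\deg B_\pm$. Apply Lemma \ref{l:trial} with $N-d$ in place of $N$, which does not change $A_\pm$. It gives polynomials $P_{n,\pm}$ and a constant $F_n'$. Put
\[
\Pi=e^{2F_n'}\big((B_+P_{n,+})^2+(B_-P_{n,-})^2\big)\in V_{2N-2}.
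\]
The two phases $\pi\vartheta_n$ differ by $\pi/2$, so the squares of their cosines add up to $1$. Hence $\limsup\|\sqrt{\Pi W_n}-1_K\|_2\le2\varepsilon$. Since $\varepsilon$ is arbitrary, \eqref{e:CS} gives $\liminf\int_KX_n\,dx\ge|K|$.

Let $M_{ij}'$ be the densities of the absolutely continuous parts. Using a countable dense set of $\zeta$, we conclude that for almost every $x\in S$ and all $\zeta$,
\begin{equation}\label{e:quad}
\kappa\big(M_{11}'-2\re\zeta\,M_{12}'+|\zeta|^2M_{22}'\big)\ge\frac{\im\zeta}\pi .
\end{equation}
Take $\zeta=\frac12(x+i\sqrt{4-x^2})$ and integrate over $S$. The right side has integral $1$. The measure $M_{11}-xM_{12}+M_{22}$ is positive, because it is carried by $[-2,2]$, and its mass is $2-\kappa$. Thus $\kappa(2-\kappa)\ge1$.

It follows that $\kappa=1$, and that equality holds in \eqref{e:quad} at this $\zeta$ for almost every $x$. Differentiating in $\im\zeta$ gives $M_{22}'=1/(\pi\sqrt{4-x^2})$. This already has mass $1$, so $M_{22}=\omega_S$.

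The argument applies with $N$ shifted by any fixed integer. Hence $\nu_N\to\omega_S$, and the recurrence coefficients $\kappa_{N+i}$ and $\int x\,d\nu_{N+i}$ tend to $1$ and $0$ for each fixed $i$. The continued fraction for $q_N/q_{N+1}$ now gives convergence of its Laurent coefficients at infinity to those of $2/(z+\sqrt{z^2-4})$. By interlacing, $q_N/q_{N+1}$ is the transform of a probability measure on $J$, so it converges locally uniformly off $J$.
\end{proof}

\subsection{Strong asymptotics}
\begin{prop}\label{p:szego}
Let $h_n=1$, $v_S=\log(w/(\pi\omega_S'))$ and $\bar v=\int v_S\,d\omega_S\in[-\infty,\infty)$. Then
\[
\limsup m_Ne^{2F_n}\le2\pi e^{\bar v}.
\]
Suppose that $\bar v>-\infty$, and that $\log w\in L^p$, $p>2$, near each endpoint of $S$ at which $u=0$. Then $m_Ne^{2F_n}\to2\pi e^{\bar v}$, and locally uniformly off $S$
\[
q_N(z)\exp\Big(-\int\log(z-x)\,d\eta_n(x)\Big)\to e^{-d_S(z)} .
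\]
Here $d_S$ is the function \eqref{e:D} formed with $k=1$, $\Sigma=S$ and $v=v_S$.
\end{prop}

\begin{proof}
Use Lemma \ref{l:trial} with $s=0$ and $M=-4$. Then $P_n$ has degree $N$, so
\[
\limsup m_Ne^{2F_n}\le\lim\int_S4A^2\cos^2(\pi\vartheta_n)\,w\,dx=2\pi\int A^2e^{v_S}\,d\omega_S .
\]
Moreover $\int\log A\,d\omega_S=0$. We may add to $\xi$ any admissible function of integral zero. By (U) and the Hahn--Banach theorem, the potentials of such functions are dense among the continuous functions $\psi$ on $S$ with $\int\psi\,d\omega_S=0$. The infimum of $\int e^{\psi}A^2e^{v_S}d\omega_S$ over these $\psi$ is $e^{\bar v}$, as one sees by truncating the logarithm of $A^2e^{v_S}$. This proves the upper bound.

For the rest, let $x_n$ be the Joukowski map of the unit disc onto the exterior of $S_n$. On the unit circle put $k_n=\log(w/\omega_{S_n}')\circ x_n$, and define $k_\infty$ in the same way from $S$. We claim that $k_n\to k_\infty$ in $L^1$. Near $S$, split $\log w$ into a function in $L^p$ and a function in $L^1(\omega_S)$ which vanishes near the endpoints where $u=0$. The other endpoints do not move. So on both kinds of functions, composition with $x_n$ is uniformly bounded into $L^1$. Approximation by continuous functions proves the claim.

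Let $O_n$ be the outer function with $|O_n|^2=e^{k_n}$ on the circle and $O_n(0)>0$. Then $O_n(0)^2\to\pi e^{\bar v}$, and $\arg O_n$ converges in measure. The function
\[
H_n=\frac{O_n}{O_n(0)}\cdot\Big(q_N\,e^{-\int\log(\,\cdot\,-x)\,d\eta_n(x)}\Big)\circ x_n
\]
lies in the Hardy space $H^2$ and has $H_n(0)=1$. With normalized measure on the circle,
\[
\|H_n\|^2=O_n(0)^{-2}e^{2F_n}\int_{S_n}q_N^2W_n\,dx\le O_n(0)^{-2}e^{2F_n}m_N\le2+o(1).
\]
On the circle $H_n=r_ne^{i\chi_n}$, where $r_n$ is real and $\chi_n=\arg O_n\pm\pi\eta_n([x_n,\beta_n])$. The sign depends on the half circle. The second term oscillates, so $e^{2i\chi_n}\to0$ weakly. Since the mean of $r_n\cos\chi_n$ is $\re H_n(0)=1$,
\[
\|r_n-2\cos\chi_n\|^2=\|H_n\|^2-2+o(1).
\]
Therefore $\|H_n\|^2\to2$, which gives the limit of $m_Ne^{2F_n}$. Also $H_n-1-e^{2i\chi_n}\to0$ in $L^2$. So $H_n\to1$ weakly in $H^2$, hence locally uniformly in the disc. This is the last assertion.
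\end{proof}

\section{Asymptotics of jointly orthogonal polynomials}\label{s:asym}

\subsection{Proof of Theorem \ref{t:dist}}\label{s:dist}
The energy is strictly convex on measures of given mass. Hence $\rho$ is characterized by the property that each non-zero $\rho_j$ is the equilibrium measure of mass $\theta_j$ on $\bar I_j$ in the field of $\sum_{i\ne j}\rho_i$. Lemma \ref{l:eq} gives the description of $\rho$ in the introduction, together with
\begin{equation}\label{e:strict}
U^\rho>F_j\quad\text{on }\bar I_j\setminus\Sigma_j .
\end{equation}
For regular $\theta$, the soft edges are the endpoints at which $u=0$.

The weight \eqref{e:fix} has the form \eqref{e:W}. Here $\tau_n$ counts the zeros of the $q_i$ with $i\ne j$, and $h_n=\prod_{i\ne j}|G_i|^{-1}$. By \eqref{e:Gbound}, Lemma \ref{l:root} applies. So every limit of the zero distributions of $(q_1,\dots,q_k)$ has the characterizing property and equals $\rho$. The statement on $|\lambda_{\bn,j}|=1/m_j$ follows from the same lemma. \hfill\qed

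\begin{rem}\label{r:reg}
If $\Sigma_j$ and $\Sigma_{j+1}$ touch, then $F_j=F_{j+1}$. So $\rho$ is also the minimizer for the system in which $I_j$ and $I_{j+1}$ are merged. Thus $\theta_j$ is determined by $\theta_j+\theta_{j+1}$ and the remaining entries. Such $\theta$ form a null set.
\end{rem}

\subsection{Localization}
From now on $\theta$ is regular. Choose open intervals $I_j'\subset I_j$ with pairwise disjoint closures, such that $\overline{I_j'}$ is a neighbourhood of $\Sigma_j$ in $\bar I_j$. A prime refers to the restriction of $w$ to $I'=\bigcup I_j'$. Clearly $\rho'=\rho$.

\begin{lemma}\label{l:loc}
We have $E_\bn/E_\bn'\to1$ locally uniformly off $\overline{I'}$, and $\lambda_{\bn,j}/\lambda'_{\bn,j}\to1$. Moreover $\rho_j^\bn/n\to\rho_j$, and $\rho^\bn$ is the same for $I$ and $I'$ when $n$ is large.
\end{lemma}

\begin{proof}
By \eqref{e:cont}, every limit point of the measures $\rho^\bn/n$ formed for $I'$ has the property that characterizes $\rho$, and the potentials and constants converge uniformly. So \eqref{e:strict} persists on $\overline{I_j\setminus I_j'}$ for large $n$. This proves the last assertion.

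Let $Z=I\setminus I'$. For $0\le s\le1$ let $w_s$ equal $w$ on $I'$ and $sw$ on $Z$, and let $E_s,\lambda_s$ be the corresponding polynomial and eigenvalue with index $\bn$. Thus $E_0=E_\bn'$ and $E_1=E_\bn$. Lemma \ref{l:var} applies for $s>0$ with $f_s=1_Z/s$. The implicit function argument in its proof also gives continuity at $s=0$.

Fix a circle $\Gamma$ around $\bar I$. Let $s_n\le1$ be the largest number such that, for $s\le s_n$, the quotients $|\lambda_{s,j}/\lambda_{0,j}|$ and $|E_s/E_0|$ on $\Gamma$ lie in $[\frac12,2]$. By Theorem \ref{t:dist} for $w_0$, along any sequence $s\le s_n$ the zeros of $E_s$ have limit distribution $\rho$, and $\frac1n\log|\lambda_{s,j}|\to2F_j$. The principle of descent and \eqref{e:strict} then give $c>0$ such that, for large $n$ and all $s\le s_n$,
\[
\varepsilon:=\int_ZE_s^2\,|\lambda_s|\,w\,dx\le e^{-cn}.
\]

The measure $\nu=E_s^2\lambda_sw_s\,dx$ has moments $0,\dots,0,1$ of orders $0,\dots,k-1$. It has constant sign on each $I_j$, and $|\nu|(Z)\le\varepsilon$. The $I'_j$ are a positive distance apart. By Cramer's rule and Vandermonde's formula, the numbers $|\nu(I_j')|$ are therefore bounded above and below, and the matrix $(\int_{I_j}x^rd\nu)$ has a bounded inverse. Now \eqref{e:var} gives $\dot\lambda_s/\lambda_s=O(\varepsilon)$, and \eqref{e:varbound} gives $\dot E_s/E_s=O(\sqrt{\varepsilon/s})$ on $\Gamma$.

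Integrating in $s$, both quotients are $1+O(e^{-cn/2})$ for $s\le s_n$. Hence $s_n=1$ for large $n$.

The functions $\frac1n\log|E_1/E_0-1|$ are subharmonic off $\overline{I'}$. Their upper limit is at most $0$ locally uniformly there, and at most $-c/2$ on and outside $\Gamma$. By the two-constants theorem it is negative on every compact set.
\end{proof}

The intervals $I_j'$ can be taken arbitrarily close to $\Sigma_j$. So it suffices to prove Theorems \ref{t:szego} and \ref{t:ratio} when the $\bar I_j$ are pairwise disjoint, and with convergence off $\bar I$. \emph{We assume this for the rest of the section.}

\subsection{Comparison of weights}
\begin{prop}\label{p:comp}
Let $f_n\to f$ uniformly, where $f_n$ and $f$ are real and continuous on $\bar I$. Let $\tilde E_\bn,\tilde\lambda_\bn$ belong to the weight $we^{-f_n}$. Then $E_\bn/\tilde E_\bn\to e^{-D_f}$ locally uniformly off $\bar I$, and $\lambda_{\bn,j}/\tilde\lambda_{\bn,j}\to e^{\gamma_j(f)}$.
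\end{prop}

\begin{proof}
Put $w_t=we^{(t-1)f_n}$ for $0\le t\le1$, and take any sequence $t=t(n)$. The weights $W_j$ have the form \eqref{e:W} with $h_n=e^{(t-1)f_n}\prod_{i\ne j}|G_i|^{-1}$. The proof of Theorem \ref{t:dist} applies unchanged. Every subsequence has a further subsequence along which the Separation Assumption holds. Proposition \ref{p:rakh} gives $\nu_j\to\omega_{\Sigma_j}$. Hence, uniformly in $t$,
\begin{equation}\label{e:Glim}
G_j\to R_j^{-1/2},\qquad G\to R^{-1/2},\qquad\nu=\sum_j\Big(\prod_{i\ne j}G_i\Big)\nu_j\to\Omega .
\end{equation}
Comparing \eqref{e:var} with \eqref{e:gamma} and \eqref{e:D}, we find $\dot\lambda_j/\lambda_j\to\gamma_j(f)$ and $\frac d{dt}\log(G/E^2)\to2D_f$. Integrate over $t$, and use that $G$ has the same limit at $t=0$ and $t=1$.
\end{proof}

The two remaining proofs follow one plan. We choose weights $\tilde W_j$ whose orthogonal polynomials we understand. By Lemma \ref{l:glue} their product is \emph{exactly} jointly orthogonal for the weight
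\begin{equation}\label{e:tilde}
\tilde w=\tilde W_j\prod_{i\ne j}\frac{|\tilde G_i|}{\tilde q_i^{\,2}}\quad\text{on }I_j .
\end{equation}
Proposition \ref{p:comp} then takes us from $\tilde w$ to $w$.

\subsection{Proof of Theorem \ref{t:ratio}}
Take the data of $E_\bn$, put $\tilde W_j=W_j$, and raise the degree on $I_l$ by one. Thus $\tilde q_i=q_i$ for $i\ne l$. By Proposition \ref{p:rakh}, applied along subsequences as above,
\[
\tilde q_l/q_l\to\varphi_l,\qquad\tilde G_l/G_l\to1,\qquad\tilde m_l/m_l\to c_l^2,
\]
where $c_l=|\Sigma_l|/4$. Hence $\tilde w=we^{-f_n}$, where $f_n$ tends uniformly to the function $f_0$ equal to $0$ on $\bar I_l$ and to $2\log|\varphi_l|$ on the other intervals.

The polynomial $E_\bn\tilde q_l/q_l$ is $\tilde E_{\bn+\be_l}$. Its eigenvalue is $\lambda_\bn$ with the $l$-th entry multiplied by $m_l/\tilde m_l$. Since $|\varphi_l|=c_l$ on $\Sigma_l$, we have $D_{f_0}=D_f$ and $\gamma_j(f_0)=\gamma_j(f)+2\delta_{jl}\log c_l$. Proposition \ref{p:comp} gives both limits. \hfill\qed

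\subsection{Proof of Theorem \ref{t:szego}}
On $I_j$ take $\tilde W_j=w\exp(-2\sum_{i\ne j}U^{\rho_i^\bn})$ and degree $n_j$. In the notation of section \ref{s:one} we then have $\eta_n=\rho_j^\bn$ and $F_n=F_j^\bn$. Let $g_j=\int\log(z-x)\,d\rho_j^\bn(x)$. Propositions \ref{p:szego} and \ref{p:rakh} give
\[
\tilde q_je^{-g_j}\to e^{-d_j},\qquad\tilde m_j\sim2\pi e^{-2F_j^\bn+\bar v_j},\qquad\tilde G_j\to R_j^{-1/2}.
\]
Here $v_j=\log(w\sqrt{|R_j|})$, $\bar v_j=\int v_j\,d\omega_{\Sigma_j}$, and $2\re d_j=v_j-\bar v_j$ on $\Sigma_j$. By \eqref{e:tilde}, $\tilde w=we^{-f_n}$ with $f_n\to f$ uniformly, where
\[
f=\sum_{i\ne j}\Big(\log\sqrt{|R_i|}-2\re d_i\Big)\quad\text{on }\bar I_j .
\]
Proposition \ref{p:comp} yields
\[
E_\bn e^{-g^\bn}\to\exp\Big(-D_f-\sum_id_i\Big),\qquad
|\lambda_{\bn,j}|\sim\frac1{2\pi}e^{2F_j^\bn+\gamma_j(f)-\bar v_j}.
\]

It remains to check that $D_f+\sum_id_i=D_v$ and $\gamma_j(f)-\bar v_j=\gamma_j(v)$. Both sides depend continuously on the $v_j\in L^1(\omega_{\Sigma_j})$, so we may take the $v_j$ to be polynomials. Then $\Psi=D_f+\sum_id_i-D_v$ is bounded and holomorphic off $\Sigma$, and vanishes at infinity. On $\Sigma_j$, $2\re\Psi$ is the constant $\gamma_j(f)-\bar v_j-\gamma_j(v)$. If $\Psi$ were not constant, its image would be a bounded open set with boundary in finitely many vertical lines. This is impossible. So $\Psi=0$, and the constants vanish.

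For the converse, write $\log(E_\bn e^{-g^\bn})=\sum_i\log(q_ie^{-g_i})$. The $i$-th summand is holomorphic off $\bar I_i$ and vanishes at infinity, so it is recovered from the sum by Cauchy's formula. By hypothesis it is therefore bounded on $\bar I_j$ for $j\ne i$, uniformly in $n$. Together with \eqref{e:Gbound} this gives $W_j\le C\tilde W_j$, and hence $m_j\le C\tilde m_j$. If $\bar v_j=-\infty$, the first part of Proposition \ref{p:szego} gives $m_je^{2F_j^\bn}\to0$. Then $\lambda_{\bn,j}e^{-2F_j^\bn}$ is unbounded, contrary to the hypothesis. \hfill\qed

\appendix

\section{Discretization of potentials}\label{s:disc}
We prove Lemma \ref{l:trial}. Placing zeros at the quantiles of an equilibrium measure is a standard device, see \cite{T}. The point here is a bound which is uniform up to the edges.

Let $r(x)$ be the distance from $x$ to $\{\alpha_n,\beta_n\}$. As $u_n$ is concave and non-negative on $S_n$, we have $|u_n'|\le u_n/r$ there. On the support of $\xi$ we have $u_n\ge cn$. Hence for large $n$
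\begin{equation}\label{e:reg}
\vartheta_n'>0,\qquad|\vartheta_n''|\le C\vartheta_n'/r\qquad\text{inside }S_n .
\end{equation}
Let $L_n$ be the monic polynomial whose zeros are the $N+M$ points at which $\vartheta_n\in\frac12+\mathbb Z$, and put $P_n=(x-\alpha_n)^2(x-\beta_n)^2L_n$.

Let $B(y)=\lfloor y+\frac12\rfloor-y$. The counting measure of the zeros of $L_n$ is $d\vartheta_n+dB(\vartheta_n)$, and $B(\vartheta_n)=-s$ at both ends of $S_n$. Integration by parts gives
\begin{equation}\label{e:saw}
\log|L_n(x)|+U^{\eta_n+\xi}(x)=s\log\Big|\frac{x-\alpha_n}{x-\beta_n}\Big|+\Delta_n(x),\qquad
\Delta_n(x)=\mathrm{p.v.}\!\int_{S_n}\frac{B(\vartheta_n(y))}{x-y}\,dy .
\end{equation}
We claim that $\Delta_n\le\log(C/r)$ on $J$, and that $\Delta_n(x)-\log|2\cos\pi\vartheta_n(x)|\to0$ for almost every $x\in S$.

For $x\notin S_n$ the bound follows from $|B|\le\frac12$. Let $x$ lie inside $S_n$, and let $\delta\le r(x)/2$. The range $|y-x|\ge\delta$ contributes at most $\log(C/\delta)$. For fixed $x$ and $\delta$ this contribution tends to zero, because $B(\vartheta_n)\to0$ weakly.

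In the range $|y-x|<\delta$ put $\vartheta=\vartheta_n(y)$ and $\vartheta_0=\vartheta_n(x)$, and use
\[
\frac{dy}{x-y}=\frac{d\vartheta}{\vartheta_0-\vartheta}+d\log\frac{\vartheta_n(y)-\vartheta_n(x)}{y-x}.
\]
By \eqref{e:reg}, $\vartheta_n'$ varies by a bounded factor in this range, and the last term contributes $O(\delta/r(x))$. There remains
\begin{equation}\label{e:model}
\mathrm{p.v.}\!\int_{\vartheta_0-\ell_-}^{\vartheta_0+\ell_+}\frac{B(\vartheta)}{\vartheta_0-\vartheta}\,d\vartheta,
\qquad\ell_\pm=|\vartheta_n(x\pm\delta)-\vartheta_0| ,
\end{equation}
where $\ell_+/\ell_-$ is bounded above and below.

This integral is bounded above by a constant. Indeed, on $|\vartheta-\vartheta_0|\le\min(\ell_+,\ell_-,\frac14)$ the function $B$ is linear except for at most one upward jump, and the jump contributes a negative amount. The rest is bounded, since $B$ has a bounded primitive and $\ell_+$, $\ell_-$ are comparable. Taking $\delta=r(x)/2$ proves the bound on $\Delta_n$.

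For fixed $x$ and $\delta$ we have $\ell_\pm\to\infty$. The Fourier series of $B$ shows that the integral \eqref{e:model}, extended over $\R$, equals $\log|2\cos\pi\vartheta_0|$. The tails are $O(1/\ell_++1/\ell_-)$. Letting $n\to\infty$ and then $\delta\to0$ proves the claim.

Finally, $F_n-U^{\tau_n}\le U^{\eta_n}$ on $J$, with equality on $S_n$. At a point of $J\setminus S$ the difference tends to $-\infty$, by \eqref{e:cont} and Lemma \ref{l:eq}. So \eqref{e:saw} gives $|P_n|e^{F_n-U^{\tau_n}}\le Cr^{1/2}$ on $J$, as well as the asserted limit. \hfill\qed

\section{Angelesco systems}\label{s:ang}
Let the $\bar I_j$ be pairwise disjoint. The Angelesco polynomial $P_\bn$ is the monic polynomial of degree $n$ with $\skp p{P_\bn}_j=0$ for all $j$ and all $p\in V_{n_j-1}$. It factors as $\prod q_j$, where $q_j$ is the orthogonal polynomial of degree $n_j$ for the weight $w\prod_{i\ne j}|q_i|$ on $I_j$, see \cite{GR}.

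\begin{thm}\label{t:ang}
Let $\bn/n\to\theta$ with all $\theta_j>0$. For every weight $w$, the ratio $P_{\bn+\be_l}/P_\bn$ converges locally uniformly off $\bar I$. The limit depends only on $l$, $\theta$ and the intervals.
\end{thm}

\begin{proof}
By Lemma \ref{l:root}, any limit $(\sigma_j)$ of the zero distributions is such that $\sigma_j$ is the equilibrium measure in the field of $\frac12\sum_{i\ne j}\sigma_i$. As in \cite{GR}, this means that it minimizes a strictly convex energy, so it is unique and independent of $w$. Let $S_j$ be the support of $\sigma_j$.

Write $P_{\bn+\be_l}=\prod\tilde q_j$. A non-zero real combination of $P_\bn$ and $P_{\bn+\be_l}$ has at least $n$ sign changes and degree at most $n+1$. So its zeros are real and simple, and the zeros of the two polynomials interlace. Hence the quotients $\tilde q_j/q_j$ and their reciprocals are locally bounded off $\bar I_j$. Pass to a subsequence along which $\tilde q_j/q_j\to r_j$ for all $j$.

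On $I_j$ the weights of $\tilde q_j$ and $q_j$ differ by a factor tending uniformly to $e^{f_j}$, where $f_j=\sum_{i\ne j}\log|r_i|$. For $k=1$ the proof of Proposition \ref{p:comp} uses only Lemma \ref{l:var} and Proposition \ref{p:rakh}, so it applies to the varying weights \eqref{e:W}. Together with Proposition \ref{p:rakh} it gives
\[
r_j=\varphi_{S_j}^{\delta_{jl}}\,e^{-D_{f_j}},
\]
where $\varphi_{S_j}$ and $D$ are formed for the single interval $S_j$. As $f_j$ is real analytic, $-\log|r_j|$ is the potential of a signed measure on $S_j$ of mass $\delta_{jl}$ and finite energy. Moreover $2\log|r_j|+\sum_{i\ne j}\log|r_i|$ is constant on $S_j$.

These conditions determine the $r_j$. For two solutions, let $\mu_j$ be the differences of the measures and $\mu=\sum\mu_j$. Each $\mu_j$ has mass zero, and $U^{\mu_j}+U^\mu$ is constant on $S_j$. Therefore
\[
\sum_j\int U^{\mu_j}d\mu_j+\int U^\mu d\mu=0 .
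\]
The energy is positive definite on signed measures of mass zero, so all $\mu_j$ vanish.
\end{proof}

\end{document}
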